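# Simplicial arrangements with few double points: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panov and Tahar proved that, for every $K$, only finitely many sporadic simplicial arrangements of $n$ lines have at most $Kn$ double points. Their proof rests on the full structure theorem of Green and Tao. We give a short proof that does not use that theorem. Its only outside inputs are Euler's formula, Bézout's theorem and Chasles's nine-point theorem. The resulting bound on $n$ is polynomial in $K$ rather than doubly exponential.

## 1. Introduction

A finite set of lines in $\mathbb{RP}^2$ is *simplicial* if all its faces are triangles. Three infinite families are known [Gr]:

- $\mathcal R(0)$: the *near-pencils*, in which all lines but one are concurrent.
- $\mathcal R(1)$: the arrangements $R_m$, formed by the $m$ sides and $m$ symmetry axes of a regular $m$-gon.
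- $\mathcal R(2)$: the arrangements $R_m^+=R_m\cup\{\ell_\infty\}$, where $m$ is even and $\ell_\infty$ is the line at infinity.

All other combinatorial types are *sporadic*. Grünbaum conjectured that there are only finitely many. The conjecture remains open, and a sporadic example with 51 lines was found recently [Si].

Panov and Tahar [PT] proved the conjecture for arrangements of $n$ lines with at most $Kn$ double points. Their argument gives $n\le\exp\exp(cK^c)$ for the sporadic ones. To my knowledge it is the only previous proof. We prove the following.

**Theorem.** *There is an absolute constant $c$ with the following property. Let $K\ge1$, and let $\mathcal A$ be a simplicial arrangement of $n\ge cK^3$ lines with at most $Kn$ double points. Then $\mathcal A$ is a near-pencil, or is projectively equivalent to some $R_m$ or $R_m^+$.*

There are finitely many combinatorial types with a bounded number of lines, so this contains the main theorem of [PT]. An optional argument in §7 improves $K^3$ to $K^2$.

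### What is new

The proof in [PT] invokes the full structure theorem [GT, Theorem 1.5], excludes five kinds of irreducible real cubic in turn, and then proves a rigidity statement for $R_m$. We simplify all three stages.

1. **The structure theorem is not needed.** Its most expensive step reduces many collinear families of dual points to one, using a sum-product estimate among other tools. We replace this step by two short observations. The faces around a vertex force many dual points off all these collinear families (§3, Step 3). Five consecutive points on a conic then determine the one relevant line (Lemma 4).
2. **Irreducible cubics are excluded by one local argument** about twelve points on a convex arc (Proposition 3). No classification of cubics or of their duals is used.
3. **Rigidity is shorter.** It follows from one vector identity and Euler's formula (Proposition 6).

A reader who prefers to quote [GT] needs only Lemma 1 and Propositions 3 and 6 to obtain the theorem of [PT].

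### What is borrowed

The use of Chasles's theorem to cover the dual points by $O(K)$ cubics, and the idea of comparing local cubics with this cover, come from [GT]. So does the use of the group law on a conic and a line. Lemma 5 is a standard argument of additive combinatorics.

Lemma 1 is known: see [Me] for (a), and [Cu, Ge, PT] for (b) and (c). From [PT] come the idea of seeking an obstruction near the dual curve of the cubic, and the alternation argument and cosine identity behind Proposition 6. All of these are proved below in the form needed.

## 2. Preliminaries

Throughout, $\mathcal A$ is simplicial and is not a near-pencil. Constants implied by $O(\cdot)$ are absolute.

The lines of $\mathcal A$ are called *members*. The number of members through a vertex $v$ is $\mu(v)$. We call $v$ *double* if $\mu(v)=2$ and *triple* if $\mu(v)=3$. Two vertices are *neighbours* if an edge joins them.

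We also regard members as points of the dual plane, and "a member lies on a curve" refers to that plane. For a point $v$, the lines through $v$ form a line $v^*$ of the dual plane. The *components* of a curve are the irreducible factors of its equation over $\mathbb R$. Restricting a cubic form to a line gives the following fact.

> $(*)$ Suppose the three members through a triple point $w$ lie on a cubic $\Gamma$, and $w^*$ is not a component of $\Gamma$. Then each of them lies on exactly one component, and a component of degree $k$ contains exactly $k$ of them.

We use **Chasles's theorem** [EGH] in this form: if two cubics meet in exactly nine distinct points, then every cubic through eight of them contains the ninth.

**Lemma 1.**

(a) $\sum_v(3-\mu(v))=3$.

(b) *No two double points are neighbours.*

(c) *The faces at a vertex $v$ form a convex polygon, the* star *of $v$. Every neighbour of $v$ that is not double is a corner of the star. The set $S(v)$ of its side lines consists of at least $\mu(v)$ members, no three of them concurrent.*

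*Proof.* (a) The numbers of vertices, edges and faces satisfy $f_0-f_1+f_2=1$, $\;3f_2=2f_1$ and $f_1=\sum_v\mu(v)$.

For (b) and (c), lift the arrangement to the sphere.

(b) Suppose an edge on $\ell$ has double endpoints $\ell\cap a$ and $\ell\cap b$. The two triangles on this edge form a lune bounded by $a$ and $b$. Any member avoiding $a\cap b$ crosses the interior of this lune, so it equals $\ell$. Thus $\mathcal A$ is a near-pencil, a contradiction.

(c) The members avoiding $v$ cut out a convex cell $F$ containing $v$. The members through $v$ cut $F$ into the $2\mu(v)$ faces at $v$. So the boundary of $F$ is a cycle of edges through the neighbours of $v$, and a neighbour that is not a corner of $F$ is double.

By (b), at least $\mu(v)$ neighbours are corners, and all four are if $\mu(v)=2$. Having at least three corners, $F$ is a convex polygon in an open hemisphere. No point lies on three side lines of a convex polygon. ∎

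## 3. Finding cubics

Assume now that $\mathcal A$ has at most $Kn$ double points and that $n\ge cK^3$, with $c$ sufficiently large.

Call a vertex *flat* if it and all its neighbours are triple. Call it *deep* if it and all its neighbours are flat. A *region* is the vertex set of a connected component of the graph induced on the deep vertices. For a flat vertex $v$, let $N(v)$ be the set of members passing through a neighbour of $v$. It includes the members through $v$.

**Lemma 2.** *For each region $U$ there is a cubic $\Gamma_U$ that contains $N(v)$ whenever $v$ is in $U$ or has a neighbour in $U$.*

*Proof.* The star of a flat vertex $v$ is a convex hexagon $w_1\dots w_6$. The set $N(v)$ consists of its six sides and three main diagonals, that is, the lines $w_iw_j$ with $i$ odd and $j$ even. These are the nine intersection points of the cubics $w_1^*\cup w_3^*\cup w_5^*$ and $w_2^*\cup w_4^*\cup w_6^*$. Hence a cubic containing eight elements of $N(v)$ contains all nine.

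If $w_1$ is flat, then $N(w_1)$ contains all of $N(v)$ except possibly $w_3w_4$ and $w_4w_5$. If $w_2$ is also flat, then $N(w_2)$ contains $w_3w_4$. So, for a face with three flat vertices, a cubic containing the sets $N$ of two of them also contains that of the third.

Take $v\in U$ and a neighbour $w$. Choose seven common elements of $N(v)$ and $N(w)$, and one further element of each. Some cubic $\Gamma_U$ passes through these at most nine points, and it therefore contains $N(v)\cup N(w)$. The faces having a vertex in $U$ have only flat vertices, and they are connected through shared edges. The containment thus propagates to all their vertices. ∎

Fix such a cubic $\Gamma_U$ for every region.

### Step 1. All members lie on a curve $Z$ of degree $d=O(K)$

Since $\mu\le4(\mu-3)$ for $\mu\ge4$, Lemma 1(a) gives
$$\sum_{\mu(v)\ne3}\mu(v)\le 6Kn. \tag{1}$$
So the non-triple vertices have at most $12Kn$ neighbours in total. A triple point that is not deep is one of these neighbours, or is adjacent to a triple one. Hence there are $O(Kn)$ such points.

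Let $b(\ell)$ be the number of non-deep vertices on a member $\ell$. Let $r(\ell)\le b(\ell)+1$ be the number of regions meeting $\ell$. We have shown that
$$\sum_{\ell\in\mathcal A}\bigl(b(\ell)+r(\ell)\bigr)=O(Kn). \tag{2}$$

Choose $\ell$ with $b(\ell)+r(\ell)=O(K)$. Let $Z$ be the union of the lines $v^*$ for the non-deep vertices $v$ on $\ell$, and the cubics $\Gamma_U$ for the regions meeting $\ell$. Every member passes through a vertex on $\ell$, and so lies on $Z$.

### Step 2. Most local cubics are part of $Z$

Call a region $U$, and each of its vertices, *good* if every component of $\Gamma_U$ contains more than $3d$ members. By Bézout's theorem, these components are then components of $Z$. None of them is $w^*$ for a triple point $w$, so the proviso in $(*)$ holds automatically for a good region.

We claim that
$$\text{only } O(K^2n) \text{ triple points are not good.} \tag{3}$$

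Let $U$ be a region that is not good, and let $\delta$ be a component of $\Gamma_U$ containing at most $3d$ members. Let $L(U)$ be the number of members meeting $U$. By $(*)$, all but at most three vertices of $U$ are the intersection of a member on $\delta$ with another member meeting $U$. Hence
$$|U|\le3+3d\,L(U)=O(K)\,L(U).$$
By (2), $\sum_UL(U)=\sum_\ell r(\ell)=O(Kn)$. Adding the $O(Kn)$ non-deep triple points gives (3).

### Step 3. Many members lie on no linear component of $Z$

Let $\mathcal A_0$ be the set of members on no linear component of $Z$. Let $v$ be a vertex with the largest multiplicity $M=\mu(v)$. Each linear component contains at most $M$ members. By Lemma 1(c), it contains at most two elements of $S(v)$. Therefore
$$|\mathcal A_0|\ge n-dM\qquad\text{and}\qquad|\mathcal A_0|\ge M-2d,$$
which give $(d+1)|\mathcal A_0|\ge n-2d^2$.

At most $d^2$ points lie on two components of $Z$. Removing them from $\mathcal A_0$ leaves a set $\mathcal A_1$ with
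$$|\mathcal A_1|\ge \frac{n}{4d}. \tag{4}$$

### Step 4. Typical members

For $p\in\mathcal A_1$, let $e(p)$ be the number of other members that meet $p$ at a vertex that is not good. Every vertex $v$ on $p$ has $\mu(v)\le d$, because $v^*$ is not a component of $Z$.

A vertex $v$ contributes at most $\mu(v)^2$ to $\sum_{p\in\mathcal A_1}e(p)$. By (1) and (3), this sum is $O(K^2n)$. By (4), the average of $e(p)$ is $O(K^3)$. So there is a number $C=O(K^3)$ such that the set
$$T=\{p\in\mathcal A_1:\ e(p)\le C-9\}$$
has $|T|\ge\frac34|\mathcal A_1|$. By our choice of $c$, the ratios $n/C$ and $n/d^2$ are as large as we wish.

Let $p\in T$, and let $\gamma$ be the unique component of $Z$ through $p$. It is a conic or a cubic. By Step 2,
$$\gamma\text{ is a component of }\Gamma_U\text{ for every good region }U\text{ meeting }p. \tag{5}$$

## 4. The component is not a cubic

If $\gamma$ is a cubic, then (5) shows that it contains all but $C$ members. The next proposition rules this out.

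**Proposition 3.** *If all but at most $C\ge1$ members of a simplicial arrangement of $n$ lines lie on an irreducible cubic $\gamma$, then $n=O(C)$.*

*Proof.* Call the members off $\gamma$ *exceptional*. Choose affine coordinates $(x,y)$ in the dual plane so that all members are finite points and the vertical point at infinity is not on $\gamma$.

Draw a vertical line through each exceptional member. Draw one also through each finite point of $\gamma$ that is singular, is a flex, or has a tangent that is vertical or contains an exceptional member. Bézout's theorem, applied to the Hessian and the polar conics, shows that we have drawn $O(C)$ lines. Together they contain $O(C)$ members.

In each of the resulting open strips, $\gamma$ consists of at most three graphs $y=\varphi(x)$ with $\varphi''\ne0$. No tangent or chord of such an arc contains an exceptional member $(x_0,y_0)$. Indeed, the slope $(\varphi(x)-y_0)/(x-x_0)$ has nowhere vanishing derivative, so it is injective.

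If $n/C$ is large, some arc contains twelve members $p_i=(x_i,y_i)$, which we take to be consecutive along it. We may assume $\varphi''>0$. In suitable affine coordinates $(s,t)$ of the original plane, $p_i$ is the line $t=x_is-y_i$. Consider the convex polygonal line
$$E:\quad t=\max_i\,(x_is-y_i).$$
It has eleven corners $p_i\cap p_{i+1}$. Let $u_1,\dots,u_k$, with $k\ge11$, be the vertices of the arrangement on $E$, in order from the first corner to the last. Call an edge at $u_j$ *rising* if it leaves $u_j$ into the open convex set above $E$.

*Each $u_j$ has at most one rising edge, and the member carrying it lies on $\gamma$.* The line $u_j^*$ supports $\{p_1,\dots,p_{12}\}$ from below. There are three possibilities:

- it is a chord $p_ip_{i+1}$;
- it is tangent to the arc at some $p_i$;
- it meets the arc at some $p_i$ and at a second point strictly between $p_{i-1}$ and $p_{i+1}$, which is not a member.

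In each case it contains no exceptional member. By Bézout's theorem, it contains at most one member outside $\{p_1,\dots,p_{12}\}$. Only that member can carry a rising edge at $u_j$, and by convexity it carries at most one.

*For $3\le j\le k-2$, the vertex $u_j$ has a rising edge.* Otherwise the face above $E$ at $u_j$ is the triangle $u_{j-1}u_ju_{j+1}$. Its third side is the unique rising edge at both $u_{j-1}$ and $u_{j+1}$. The face across that side then has the four vertices $u_{j-2},u_{j-1},u_{j+1},u_{j+2}$, which is impossible.

Thus each of $u_3,\dots,u_9$ has exactly one rising edge. The face above each edge $u_ju_{j+1}$ is a triangle, so consecutive rising edges end at the same vertex. All seven therefore end at one vertex $w$. They lie on at least four members, so $w^*$ contains four points of $\gamma$. This contradicts Bézout's theorem. ∎

## 5. A conic forces an almost regular arrangement

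We now know that each $p\in T$ lies on an irreducible conic $\gamma$. By (5), each good region $U$ meeting $p$ has $\Gamma_U=\gamma\cup\lambda$ for some line $\lambda$. The conic is nonsingular, since it has more than one real point.

For any line $\lambda$, both $\gamma\setminus\lambda$ and $\lambda\setminus\gamma$ can be identified with an abelian group $G$ so that *the chord through $x$ and $y$ meets $\lambda$ at $x+y$*. To see this, send $\lambda$ to infinity and parametrize $\gamma$ as
$$(t,1/t),\qquad(t,t^2),\qquad\text{or}\qquad(\cos t,\sin t).$$
The direction of a chord corresponds bijectively to $tt'$, to $t+t'$, or to $t+t'\bmod2\pi$, respectively. So $G$ is $\mathbb R^\times$, $\mathbb R$ or $\mathbb R/2\pi\mathbb Z$. We write it additively.

**Lemma 4.** *For fixed $p\in T$, all but at most four good vertices on $p$ give the same line $\lambda$.*

*Proof.* Let $v$ be a good vertex on $p$, with cubic $\Gamma=\gamma\cup\lambda$. By $(*)$, any triple point whose members lie on $\Gamma$ has two of them on $\gamma\setminus\lambda$ and one on $\lambda\setminus\gamma$.

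Let $b$ be the second member on $\gamma$ through $v$. Let $u_{-2},\dots,u_2$ be consecutive vertices along $b$, with $u_0=v$. They are triple, and they are distinct, since otherwise $n\le9$. By Lemma 2 their members lie on $\Gamma$. Let $a_i\ne b$ be the other member on $\gamma$ through $u_i$, so that $a_0=p$.

*The $a_i$ form an arithmetic progression in $G$.* Fix $i$ with $|i|\le1$. Then $u_i$ is flat and $N(u_i)\subset\Gamma$. Label its hexagon so that
$$w_1w_4\in\lambda,\qquad w_2=u_{i+1},\qquad w_5=u_{i-1},\qquad w_3w_6=a_i.$$
The four sides at $w_1$ and $w_4$ lie on $\gamma$. Hence $a_{i+1}=w_1w_2$ and $a_{i-1}=w_4w_5$, and the third member $w_2w_3$ through $w_2$ lies on $\lambda$.

Put $b'=w_3w_4$. The vertices $u_i$ and $w_4$ share their member on $\lambda$, and so do $w_2$ and $w_3$. Therefore
$$a_i+b=a_{i-1}+b',\qquad a_{i+1}+b=a_i+b'.$$
Subtracting gives $a_{i+1}-a_i=a_i-a_{i-1}$.

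It follows that the chords $a_{-2}a_1$ and $a_{-1}a_0$ meet on $\lambda$, and that the chords $a_{-1}a_2$ and $a_0a_1$ meet at a different point of $\lambda$. So the five points $a_i$ determine $\lambda$.

Projection from $b$ is a homeomorphism from $\gamma$ to the pencil of lines through the point $b$. As the $u_i$ are consecutive, the $a_i$ are consecutive in the cyclic order of $(\mathcal A\cap\gamma)\setminus\{b\}$. Consider the two predecessors and two successors of $p$ in $\mathcal A\cap\gamma$. Unless $b$ is one of these four members, they are the points $a_{\pm1},a_{\pm2}$, and then $\lambda$ depends only on $p$. Distinct vertices $v$ have distinct $b$, so there are at most four exceptions. ∎

For this line $\lambda$, put
$$X=\mathcal A\cap(\gamma\setminus\lambda),\qquad D=\mathcal A\cap(\lambda\setminus\gamma),$$
both regarded as subsets of $G$. Discard $p$, the $e(p)$ members counted in Step 4, and the at most eight other members through the exceptional vertices of Lemma 4. This discards at most $C$ members. The rest split into pairs $x\in X$, $\;x+p\in D$, according to the vertex where they meet $p$.

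In particular, $\gamma\cup\lambda$ contains all but $C$ members, and each of $\gamma$ and $\lambda$ contains at least $(n-C)/2$. By Bézout's theorem, $\gamma$ and $\lambda$ are therefore the same for all $p\in T$. The pairing gives
$$|(X+p)\,\triangle\,D|\le C\qquad\text{for all }p\in T. \tag{6}$$
Also $T\subset X$, and all but $d^2$ elements of $X$ belong to $\mathcal A_1$. Hence $|T|\ge\frac34(|X|-d^2)\ge\frac23|X|$.

**Lemma 5.** *The set $H=T-T$ is a finite subgroup of $G$. For $p\in T$, the coset $Y=p+H$ satisfies $|X\triangle Y|\le4C$.*

*Proof.* For $h\in H$, (6) gives $|(X+h)\triangle X|\le2C$, that is, $|(X+h)\setminus X|\le C$. For $h,h'\in H$, the sets $T$ and $T+h+h'$ both lie in $X\cup(X+h+h')$. This union has at most $|X|+2C<2|T|$ elements, so the two sets meet. Thus $h+h'\in H$. Since $H=-H$, it is a subgroup, and $T\subset Y$.

Averaging the bound $|(X+h)\setminus X|\le C$ over $h\in H$ gives
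$$\sum_{x\in X}\frac{|(x+H)\setminus X|}{|H|}\le C.$$
A coset other than $Y$ contains at most $|X|-|T|\le|H|/2$ elements of $X$. So each $x\in X\setminus Y$ contributes at least $\frac12$, and $|X\setminus Y|\le2C$.

Put $i=|X\cap Y|$ and $j=|Y\setminus X|$. The elements of $X\cap Y$ contribute $ij/(i+j)\ge\frac12\min(i,j)$. Since $i\ge|T|>2C$, we get $j\le2C$. ∎

The order $m=|H|\ge|T|$ is at least $(n-C)/3$. Finite subgroups of $\mathbb R^\times$ and $\mathbb R$ have order at most two, so $G$ is the circle group. Thus $Y$ is the vertex set of a regular $m$-gon, and $Y+p\subset\lambda$ is the set of directions of its chords. These $2m$ points are dual to the lines of $R_m$.

By (6) and Lemma 5, $|D\triangle(Y+p)|\le5C$. At most $C$ members lie outside $X$ and $D$. So, after a projective transformation,
$$|\mathcal A\triangle R_m|\le10C. \tag{7}$$

## 6. An almost regular arrangement is regular

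**Proposition 6.** *Let $\mathcal A$ be simplicial and not a near-pencil. Suppose $|\mathcal A\triangle R_m|\le k$, where $k\ge1$ and $m/k$ exceeds a sufficiently large absolute constant. Then $\mathcal A=R_m$, or $m$ is even and $\mathcal A=R_m^+$.*

*Proof.* Put $\theta=\pi/m$. Let the sides of the polygon touch the unit circle, with centre $o$, at the angles $2j\theta$. The vertices of $R_m$ are $o$, the $m$ points of tangency, and triple points outside the circle where two sides meet an axis. In homogeneous coordinates, the tangents at angles $2x\theta$ and $2y\theta$ meet at
$$V(x,y)=\bigl(\cos((x+y)\theta),\ \sin((x+y)\theta),\ \cos((x-y)\theta)\bigr).$$
This defines a smooth covering map from the strip $0<y-x<m$ onto the complement of the closed unit disc in $\mathbb{RP}^2$. It pulls $R_m$ back to the triangular grid formed by the lines $x\in\mathbb Z$, $\;y\in\mathbb Z$ and $x+y\in\mathbb Z$.

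**No line other than $\ell_\infty$ is added.** Suppose $\ell\in\mathcal A\setminus R_m$ and $\ell\ne\ell_\infty$. Mark the points where $\ell$ meets the circle, $\ell_\infty$ or another line of $\mathcal A\triangle R_m$. Mark $o$ too if it lies on $\ell$. There are at most $k+3$ marks, whereas $\ell$ meets the sides in at least $m/2$ points. So some open interval $I$ between consecutive marks contains six consecutive intersection points of $\ell$ with $R_m$.

These are consecutive vertices of $\mathcal A$. Each is either a double point of $\mathcal A$ or a triple point of $R_m$. Two consecutive ones cannot both be of the first kind, by Lemma 1(b). They cannot both be of the second kind, because a triangular face of $R_m$ has no diagonal. So the two kinds alternate. In particular, $I$ lies outside the disc.

Lift $I$ to the strip. The lift meets each grid line at most once, and transversally. From one grid vertex it therefore crosses a triangle to the opposite side, and then reaches the far vertex of the adjacent triangle. There it continues into the vertically opposite triangle. Hence it contains three grid points $z-h$, $z$, $z+h$, where
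$$\pm h\in\{(1,1),\ (2,-1),\ (1,-2)\}.$$
Write $z=(x,y)$ and $(\alpha,\beta)=(|h_1+h_2|,|h_1-h_2|)$. Then $(\alpha,\beta)$ is $(2,0)$ or $(1,3)$, and
$$V(z+h)+V(z-h)-2\cos(\alpha\theta)\,V(z)=\bigl(0,\ 0,\ 2(\cos\beta\theta-\cos\alpha\theta)\cos((x-y)\theta)\bigr).$$
The right side is nonzero, since $m$ is large and $V(z)$ is not at infinity. So $\ell$ contains $o$. It also contains the vertex $V(z)$, which lies on an axis. Thus $\ell$ is that axis, a contradiction.

If $m$ is odd, then $R_m$ has no vertex at infinity, so $\ell_\infty\notin\mathcal A$ by Lemma 1(b). In all cases, therefore, $\mathcal A$ is obtained from a simplicial arrangement $\mathcal B\in\{R_m,R_m^+\}$ by deleting at most $k$ lines of $R_m$.

**No line is deleted.** The sum in Lemma 1(a) equals $3$ for both $\mathcal B$ and $\mathcal A$. Compare the two sums term by term, counting $0$ for a point that ceases to be a vertex.

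A term can decrease only at a double point of $\mathcal B$, and then only by $1$. Such points lie on the circle or at infinity, so each deleted line contains at most three. The total decrease is at most $3k$.

A deleted line meets the sides other than itself in at least $(m-1)/2$ points. At most $k+2$ of these lie on the circle, at infinity or on another deleted line. The rest change from triple to double, and each increases the sum by $1$. So any deletion forces $(m-1)/2\le4k+2$, which is false. ∎

Apply Proposition 6 to (7) with $k=10C$. Since $m\ge(n-C)/3$ and $n/C$ is large, **the Theorem follows.** ∎

## 7. A better exponent

This section is not needed for the Theorem. It shows that the hypothesis $n\ge cK^2$ suffices. Consequently, *every sporadic simplicial arrangement of $n$ lines has at least $c'n^{3/2}$ double points*, for an absolute constant $c'>0$.

First, $|S(u)\cap S(v)|\le4$ for distinct vertices $u$ and $v$. Suppose there are five common side lines, and lift to the sphere. After replacing $v$ by its antipode if necessary, three of them do not separate $u$ from $v$. These three are not concurrent, so they bound a triangle containing $u$ and $v$ in its interior.

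Join each of $u$ and $v$ to each side of this triangle through a face of its own star having an edge on that side. The six faces are distinct, because neither $u$ nor $v$ lies on the three lines. Joining a point outside the triangle to the three sides now gives a planar graph with a $K_{3,3}$ minor, which is impossible.

Now return to Step 3. Let $v_1,\dots,v_q$, with $q\le d$, be the vertices whose dual lines are components of $Z$. Any other linear component contains at most one member, so
$$\sum_i\mu(v_i)\ge n-|\mathcal A_0|-d.$$
Each $S(v_i)$ has at least $\mu(v_i)-2d$ elements in $\mathcal A_0$, and any two of these sets share at most four. Hence
$$|\mathcal A_0|\ge\sum_i\mu(v_i)-4d^2.$$
Together these give $|\mathcal A_0|\ge n/2-O(d^2)$.

For $n\ge cK^2$ we may thus replace (4) by $|\mathcal A_1|\ge n/3$, and Step 4 gives $C=O(K^2)$. The rest of the proof uses only that $n/C$ and $n/d^2$ are large.

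## References

[Cu] M. Cuntz, *Simplicial arrangements with up to 27 lines*, Discrete Comput. Geom. 48 (2012), 682–701.

[EGH] D. Eisenbud, M. Green and J. Harris, *Cayley–Bacharach theorems and conjectures*, Bull. Amer. Math. Soc. 33 (1996), 295–324.

[Ge] D. Geis, *Combinatorics of free and simplicial line arrangements*, arXiv:1809.09362.

[Gr] B. Grünbaum, *A catalogue of simplicial arrangements in the real projective plane*, Ars Math. Contemp. 2 (2009), 1–25.

[GT] B. Green and T. Tao, *On sets defining few ordinary lines*, Discrete Comput. Geom. 50 (2013), 409–468.

[Me] E. Melchior, *Über Vielseite der projektiven Ebene*, Deutsche Math. 5 (1941), 461–475.

[PT] D. Panov and G. Tahar, *Simplicial arrangements with few double points*, arXiv:2409.01892.

[Si] T. S. R. Silva, *A sporadic simplicial arrangement of 51 lines*, arXiv:2610.28874.
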